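\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wtl}{\widetilde}
\newcommand{\wht}{\widehat}

\begin{document}
\title{Higman embeddings and systems of equations over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$, a finitely generated recursively presented group $G$ embeds in a finitely presented group $H$ with two properties. First, a system of equations over $G$ in $n$ variables is solvable in $H$ only if it is solvable in $G$. Second, the solvability of systems of length at most $n$, with arbitrary coefficients in $H$, is Turing reducible to the solvability of systems of bounded length over $G$.
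\end{abstract}
\maketitle

\section{Introduction}

By Higman's theorem \cite{Hi}, a finitely generated group embeds in a finitely presented group if and only if it is recursively presented. Clapham \cite{Cl} and Valiev \cite{Va} showed that the embedding can preserve the Turing degree of the word problem. Collins asked whether the same is true of the conjugacy problem. Ol'shanskii and Sapir \cite{OS} proved that it is, by an embedding under which nonconjugate elements remain nonconjugate. Conjugacy is the solvability of one particular equation. Here we construct a Higman embedding that controls all systems of equations of bounded length.

An {\em equation} over a finitely generated group $G$ has the form $w=1$, where $w$ is a group word in generators of $G$ and variables that contains at least one variable. The {\em length} of a finite system of equations is the total number of occurrences of variables in it, so coefficients are not counted. Let $\D_n(G)$ be the problem of deciding whether a given system of length at most $n$ has a solution in $G$. The problem $\D_2(G)$ already includes the word and conjugacy problems.

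\begin{thm}\label{t1}
For every $n\ge2$ there is an integer $m$ such that every finitely generated recursively presented group $G$ embeds in a finitely presented group $H$ with the following properties.

{\rm (a)} The group $G$ is a retract of every subgroup of $H$ generated by $G$ and $n$ further elements. Hence a system over $G$ in at most $n$ variables, of any length, is solvable in $H$ if and only if it is solvable in $G$.

{\rm (b)} The problem $\D_n(H)$ is Turing reducible to $\D_m(G)$.
\end{thm}

The dependence of $H$ on $n$ cannot be removed unless $G$ is finitely presented. Indeed, regard the generators of $H$ as variables. The relations of $H$, together with expressions for the generators of $G$, form a finite system over $G$ that is solvable in $H$. A solution in $G$ would be a retraction $H\to G$.

We also obtain a criterion of Higman's type, and groups in which short systems are decidable although the word problem is as hard as one likes.

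\begin{thm}\label{t2}
{\rm (a)} For a finitely generated group $G$, all problems $\D_n(G)$ are decidable if and only if, for every $n$, there is an embedding of $G$ in a finitely presented group $H$ with decidable $\D_n(H)$ that preserves the solvability and unsolvability of systems of length at most $n$.

{\rm (b)} For every $n\ge 2$ and every finitely presented group $K$, there is a finitely presented group $H$ such that the word problem of $K$ reduces in linear time to that of $H$, while $\D_n(H)$ is Turing reducible to the word problem of $K$.
\end{thm}

For example, suppose that systems of equations over $G$ are decidable, and take $n=4$. Then one can decide in $H$ whether two elements, or two pairs of elements, are conjugate, and whether an element is a square, a cube or a commutator. For elements of $G$ the answers are the same as in $G$. The oracle in Theorem~\ref{t1}(b) concerns systems longer than $n$, so for conjugacy alone \cite{OS} needs a weaker hypothesis. We leave the following open.

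\begin{prb}
Can one take $m=n$ in Theorem~\ref{t1}? Does every finitely generated group with an algorithm for systems of all lengths embed in a finitely presented group with such an algorithm?
\end{prb}

Our starting point is the theorem of Cummins and Ivanov \cite{CI} that a countable group embeds in a 2-generated group preserving the solvability of quadratic equations of bounded length, and their question about arbitrary equations. They do not require the larger group to be finitely presented, or consider coefficients outside $G$. Our group, in view of (a), cannot in general be 2-generated. Another refinement of Higman's theorem is Wagner's malnormal embedding \cite{Wa}.

In the usual Higman embeddings, infinitely many relations are deduced from finitely many by conjugating with stable letters. A single variable can then stand for a whole computation. We replace each stable letter by a long chain of direct products. Relations pass along the chain, but a short system cannot reach from one end of it to the other.

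Several ingredients are borrowed. One link of a chain is a form of Higman's rope trick \cite{Hi}. The words $u_c$ and the automorphisms of Section~3 come from Miller's construction \cite{Mi} and the disk relations of \cite{OS}. Our normal forms play the role of the canonical representatives of Rips and Sela \cite{RS}. Equations in free products were reduced to the factors by Diekert and Lohrey \cite{DL}, and Touikan \cite{To} studied equations in acylindrical splittings. The substitutions of Lemma~\ref{Q} resemble those of Plandowski and Rytter \cite{PR}, and Lemma~\ref{lift} is close in spirit to the lifting theorem of Coulon, Fournier-Facio and Ho \cite{CFH}.

\section{Systems and Normal Forms}

A {\em structure} $\St$ consists of finitely many countable sets, called {\em sorts}, and finitely many relations of arity at most 3, including equality on each sort. Elements are given by finite names, which can be listed. A group regarded as a sort carries the relation $xyz=1$, and a groupoid carries the relation $xy=z$. A subgroup is a unary relation, and a partial map is identified with its graph.

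A {\em system} over $\St$ is a finite set of {\em conditions}, each a relation applied to variables and constants. Its {\em size} is the number of conditions. Let $\E_m(\St)$ be the solvability problem for systems of size at most $m$. Over a group, a system of equations of length $n$ can be rewritten as a system of size $O(n)$, and conversely.

Throughout, {\em bounded} means bounded in terms of the size of the system under consideration alone. Such a bound depends neither on the groups involved nor on the number of sorts and relations. We say that new sorts and relations {\em can be adjoined} to $\St$ if, for the enlarged structure $\St'$, each $\E_m(\St')$ is Turing reducible to $\E_{m'}(\St)$ with bounded $m'$. In proving this, {\em computable} means computable with such an oracle.

A relation is {\em definable} if it is a finite union of projections of solution sets of systems of bounded size. Definable relations can clearly be adjoined. So can a sort which is a finite disjoint union of definable sets of tuples, taken modulo a definable equivalence. A system of size $m$ involves at most $3m$ sorts. Hence each lemma of this section may be used to adjoin any finite number of groups simultaneously.

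Let $\Sigma$ be a sort of $\St$ with a definable involution $x\mapsto\bar x$, possibly with fixed points, and put $F(\Sigma)=\la\Sigma\mid x\bar x=1\ra$. Let $\Sigma_i$ be finitely many definable subsets of $\Sigma$ invariant under the involution. Let $\perp$ be a definable relation between $\Sigma$ and some sort such that $x\perp z$ implies $\bar x\perp z$ and the following holds.
\begin{enumerate}
\item[(A)] Given a finite $\Lambda\subseteq\Sigma$, one can compute $\Lambda_0\subseteq\Lambda$ with $|\Lambda_0|\le2$ such that, for all $z$, $\Lambda_0\perp z$ implies $\Lambda\perp z$.
\end{enumerate}
The sets $\Sigma_i$ and the relation $\perp$ may be absent.

\begin{lem}\label{words}
One can adjoin the group $F(\Sigma)$, the inclusion $\Sigma\to F(\Sigma)$, the subgroups $\la\Sigma_i\ra$, and the relation $w\in\la x\mid x\perp z\ra$ between $w$ and $z$.
\end{lem}

\begin{proof}
We use the theorem of Dahmani and Guirardel \cite{DG} that systems of equations with rational constraints in finitely generated virtually free groups are uniformly decidable.

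Given a system of size $m$, call a variable of sort $\Sigma$ {\em marked} if it occurs in an inclusion condition. Let $\Lambda$ consist of the letters of $\Sigma$ occurring in the constants and their images under the involution. A {\em pattern} consists of a set with involution $\Lambda^*\supseteq\Lambda$ with at most $2m$ new elements, a map from the marked variables to $\Lambda^*$, and a subset $\Lambda_\kappa\subseteq\Lambda^*$ for each condition $\kappa$ of the form $w\in\la\Sigma_i\ra$ or $w\in\la x\mid x\perp z\ra$. There are finitely many patterns, and each determines two systems.

The first is a system over the virtually free group $F(\Lambda^*)$. It consists of the conditions involving $F(\Sigma)$, with marked variables replaced by their images and each $\kappa$ replaced by $w\in\la\Lambda_\kappa\ra$. Its solvability is decidable.

The second is a system over $\St$, in which the new elements of $\Lambda^*$ are additional variables. It contains the remaining original conditions. It also says that the involution is respected, that each marked variable equals its image, and that the letters of $\Lambda_\kappa$ lie in $\Sigma_i$, or are $\perp z$, as appropriate. After checking the conditions without variables and applying (A), we are left with a finite disjunction of systems of bounded size.

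Solutions of both systems give a solution of the original one via the resulting homomorphism $F(\Lambda^*)\to F(\Sigma)$. Conversely, given a solution of the original system, form $\Lambda^*$ by adding to $\Lambda$ the values of the marked variables and their images under the involution. The retraction $F(\Sigma)\to F(\Lambda^*)$ that kills all other letters preserves every condition. So both systems are solvable for some pattern.
\end{proof}

Now let $\pi:F(\Sigma)\to\Gamma$ be a homomorphism, and let $\sigma:\Gamma\to F(\Sigma)$ be a computable map with $\pi\sigma=\mathrm{id}$. Let $\RR\subseteq\ker\pi$ be definable in the structure of Lemma~\ref{words}. Write $w\approx w'$ if $w^{-1}w'$ is a product of a bounded number of conjugates of elements of $\RR^{\pm1}$.

\begin{lem}\label{sec}
Suppose that $\sigma(g_1)\sigma(g_2)\sigma(g_3)\approx1$ whenever $g_1g_2g_3=1$. Then $\Gamma$ can be adjoined. One can also adjoin $\pi|_\Sigma$ if $\sigma\pi(x)\approx x$ for all $x\in\Sigma$, and the subgroups $\pi\la\Sigma_i\ra$ if $\sigma\pi\la\Sigma_i\ra\subseteq\la\Sigma_i\ra$.
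\end{lem}

\begin{proof}
Let the variables of sort $\Gamma$ range over $F(\Sigma)$, and replace each constant $g$ by $\sigma(g)$. Replace the conditions $w_1w_2w_3=1$, $w=\pi(x)$, $w\in\pi\la\Sigma_i\ra$ by the definable conditions $w_1w_2w_3\approx1$, $w\approx x$, $w\in\la\Sigma_i\ra$. Then $\sigma$ takes solutions of the old system to solutions of the new one, and $\pi$ does the reverse. Apply Lemma~\ref{words}.
\end{proof}

The {\em universal group} $U(\Pi)$ of a groupoid $\Pi$ is generated by the arrows of $\Pi$, subject to the relations $xy=z$ that hold in $\Pi$. Each element $g$ has a unique normal form $\sigma(g)$, a word in nonidentity arrows in which no two consecutive letters are composable \cite{Hg}. Free products are the case where $\Pi$ is a disjoint union of groups. If $g_1g_2g_3=1$, then cancelling as far as possible in $\sigma(g_1)\sigma(g_2)$ shows that, letter for letter,
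\begin{equation}\label{tripod}
\sigma(g_i)=p_i\,m_i\,p_{i+1}^{-1}\qquad(i \bmod 3),
\end{equation}
where either all $m_i$ are empty or they are arrows and $m_1m_2m_3$ is an identity arrow.

\begin{lem}\label{gpd}
If a groupoid $\Pi$ is a sort of $\St$, then one can adjoin $U(\Pi)$, the map $\Pi\to U(\Pi)$, and the subgroups generated by finitely many definable subgroupoids. In particular, one can adjoin a free product of sorts, with the embeddings of its factors.
\end{lem}

\begin{proof}
Apply Lemma~\ref{sec} and \eqref{tripod} with $\Sigma=\Pi$ and $\RR=\{xyz^{-1}\mid xy=z\text{ in }\Pi\}$.
\end{proof}

\begin{lem}\label{acyl}
Let $\Gamma$ be the fundamental group of a finite graph of groups whose vertex groups are sorts of $\St$ and whose edge isomorphisms are definable. Suppose that no nontrivial element fixes a path of length $13$ in the Bass--Serre tree $T$. Then $\Gamma$ can be adjoined.
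\end{lem}

\begin{proof}
We work in the fundamental groupoid. Its arrows have the form $g_0e_1g_1\cdots e_rg_r$, where $e_1\cdots e_r$ is an edge path and the $g_i$ lie in vertex groups. The {\em length} of an arrow is the least possible $r$. For bounded $r$, the condition that such an expression is an identity arrow is definable: by Britton's lemma, it suffices to choose the edge path and the order in which its edges cancel. So we can adjoin the set $\Sigma$ of arrows of length at most 14. Let $\RR$ consist of the words of at most 39 letters whose product is defined and is an identity arrow. Collapsing a maximal subtree gives $\pi:F(\Sigma)\to\Gamma$.

A {\em frame} is an arrow issuing from the base vertex. A frame $\omega$ determines a vertex $[\omega]$ of $T$, and the distance from $[\omega]$ to $[\omega']$ is the length of $\omega^{-1}\omega'$. Call an unoriented path of length 13 in $T$ a {\em window}. Windows have trivial stabilizers, because $\Gamma$ acts without inversions. An arrow $\gamma$ of length 13 determines the orbit of windows with endpoints $[\omega],[\omega\gamma]$. Two arrows $\gamma,\gamma'$ determine the same orbit if and only if $\gamma'=g\gamma^{\pm1}g'$ with $g,g'$ in vertex groups, which is a definable condition. For a window $s$, take the first $\gamma$, in a fixed enumeration, that determines its orbit. Let $\omega(s)$ be the unique frame $\omega$ such that $s$ has endpoints $[\omega],[\omega\gamma]$. The map $s\mapsto\omega(s)$ is computable and equivariant.

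For $g\in\Gamma$, let $s_1,\dots,s_r$ be all windows on the geodesic from $[1]$ to $[g]$, in order. Put $\omega_0=1$, $\omega_i=\omega(s_i)$, $\omega_{r+1}=g$, and let $\sigma(g)$ be the word with letters $\omega_i^{-1}\omega_{i+1}$, $0\le i\le r$. If $g_1g_2g_3=1$, the geodesics between $[1],[g_1],[g_1g_2]$ form a tripod. A window contained in a leg belongs to two sides and has the same frame on both. Each side has at most 12 other windows. So the letters along the legs cancel, and $\sigma(g_1)\sigma(g_2)\sigma(g_3)$ is conjugate to an element of $\RR$. Apply Lemma~\ref{sec}.
\end{proof}

Call a nontrivial subgroup $A\le U$ {\em admissible} if it is malnormal in $U$ and every $a\in A\setminus\{1\}$ lies in a malnormal infinite cyclic subgroup $Z(a)$ of $A$. Then $Z(a)$ is malnormal in $U$ and is the centralizer of $a$ in $U$.

Let $(A_e)$ be a finite family of admissible subgroups of $U$, repetitions allowed, and let $C$ be a group. Let $J$ be the free product of $C$ and the groups $\{e\}\times A$, one for each $e$ and each conjugate $A$ of $A_e$. Let $u\in U$ act on $J$ by fixing $C$ and sending $(e,a)$ to $(e,uau^{-1})$. Put
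\[
W=W(U,(A_e),C)=J\rtimes U,\qquad \wht A_e=\{e\}\times A_e .
\]
Since $A_e$ is its own normalizer, $W$ is obtained by amalgamating $U\times C$ with the groups $\wht A_e\rtimes A_e$ along the subgroups $A_e$.

\begin{lem}\label{W}
If $U,C$ are sorts of $\St$ and the $A_e$ are definable, then one can adjoin $W$ with the embeddings of $U$, $C$ and all $\wht A_e$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $U\times C$ and all pairs $(e,a)$ with $a$ in a conjugate of $A_e$. The involution is inversion, and $\pi$ is the natural map. For $x=(e,a)$ and $f\in U$, write $x^f=(e,f^{-1}af)$, and write $Z(x)=Z(a)$ if $a\ne1$. For $z\in U$, let $x\perp z$ mean that $x\in C$, or that $x=(e,a)$ with $az=za$. Property (A) holds, since letters with the same $Z(x)$ impose the same condition, while two letters with different $Z(x)$ force $z=1$. Let $\RR$ consist of
\begin{enumerate}
\item[(R1)] the words $x_1x_2x_3$ trivial in $U\times C$ or in one factor $\{e\}\times A$;
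\item[(R2)] the words $f^{-1}xf(x^f)^{-1}$;
\item[(R3)] the commutators $[z,w]$ with $z\in U$ and $w\in\la x\mid x\perp z\ra$.
\end{enumerate}

The conjugacy of $Z(a)$ and $Z(a')$ is definable, as is the simultaneous conjugacy of triples of such subgroups, because $Z(a)=Z(a')$ means that $a,a'$ commute. Using an enumeration, choose a {\em standard} member of each conjugacy class of these subgroups. A configuration $(Z,\{Z',Z''\})$ of such subgroups with $Z',Z''\ne Z$ has trivial stabilizer in $U$. Indeed, a stabilizing element lies in $Z$ and its square lies in $Z\cap Z'=1$. In each orbit of configurations choose the first one with $Z$ standard. Let $f(Z,\{Z',Z''\})$ be the unique element of $U$ carrying the chosen configuration to the given one. This function is computable and equivariant.

Write the normal form of $j\in J$ as $c_0x_1c_1\cdots x_rc_r$, where the $c_i\in C$ may be trivial and the $x_i$ are the syllables outside $C$. Given $f_0,\dots,f_{r+1}\in U$, called frames, the word
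\begin{equation}\label{code}
(f_0^{-1}f_1,c_0)\;x_1^{f_1}\;(f_1^{-1}f_2,c_1)\cdots x_r^{f_r}\;(f_r^{-1}f_{r+1},c_r)
\end{equation}
represents $f_0^{-1}jf_{r+1}$. A {\em block} is a maximal interval of indices $i$ on which $Z(x_i)$ is constant. We give all indices of a block with subgroup $Z$ a common frame $f$ such that $f^{-1}Zf$ is standard. If the block has two neighbors, with subgroups $Z',Z''$, we take $f=f(Z,\{Z',Z''\})$. For the first and last blocks any computable choice will do. For $u\in U$, let $\sigma(ju)$ be the word \eqref{code} with these frames and $f_0=1$, $f_{r+1}=u$. Clearly $\sigma\pi(x)\approx x$ for $x\in\Sigma$.

Any other frame that makes $Z$ standard has the form $fz$ with $z\in f^{-1}Zf$. Replacing $f$ by $fz$ on a subinterval of a block leaves the corresponding subword $w$ of \eqref{code} unchanged and multiplies its two neighboring letters by $z$ and $z^{-1}$. Since $[z,w]\in\RR$, the new word is $\approx$ the old one.

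Suppose that $g_i=j_iu_i$ and $g_1g_2g_3=1$. Then the elements
\[
j_1,\qquad u_1j_2u_1^{-1},\qquad (u_1u_2)j_3(u_1u_2)^{-1}
\]
have product 1, so their normal forms are as in \eqref{tripod}. The words $\sigma(g_i)$ are words \eqref{code} for these three elements, with all frames multiplied on the left by $1$, $u_1$, $u_1u_2$, respectively. Thus each leg $p_i$ receives frames from two sides, with the same initial frame. By equivariance, the two assignments agree except possibly on the first and last blocks of $p_i$. At most six replacements of the above kind make them agree everywhere, after which the subwords along the legs cancel. Let $c'_i$ be the final syllable of $p_i$ if this lies in $C$, and 1 otherwise. Let $f_i'$ be the last frame on $p_i$, or its initial frame if $p_i$ has no blocks. What remains of the $i$th side has at most three letters. By (R1) and (R2), it is $\approx (f_i')^{-1}c'_im_i(c'_{i+1})^{-1}f'_{i+1}$. Hence $\sigma(g_1)\sigma(g_2)\sigma(g_3)\approx1$, and Lemma~\ref{sec} applies.
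\end{proof}

\section{Group Presentations and Lifting of Solutions}

Let $G=\la g_1,\dots,g_d\ra$ and $G'=G*\la t\ra$, where $t$ has infinite order. The set $X=\{t,g_1t,\dots,g_dt\}$ generates $G'$, and $G'=G*\la a\ra$ for each $a\in X$. Suppose that $G'$ is contained in a finitely presented group $K=F/N$, where $F$ is free on a finite set $Y\supseteq X$. Let $F_0\le F$ be generated by $X$, and let $\bar c\in G'$ be the image of $c\in F_0$. We will embed $G$ in a finitely generated group $B$ whose relations fall into finitely many orbits of partial automorphisms.

Let $V$ be the group generated by $X$ and symbols $x_c,y_c,z_c,h^a_c$, where $c\in F$ and $a\in X$, subject to
\begin{align}
y_c&=x_c &&(c\in N),\label{f1}\\
z_c&=x_c &&(c\in N),\label{f2}\\
y_{ca}&=h^a_c\,y_c &&(c\in F_0),\label{f3}\\
z_{ca}&=h^a_c\,z_c\,a &&(c\in F_0).\label{f4}
\end{align}
We regard these relations as $2+2|X|$ {\em families}, with $a$ fixed in each of \eqref{f3} and \eqref{f4}. Call $x,y,z,h^a$ the {\em colors}, and for a color $\alpha$ put $S^\alpha=\la\alpha_c\mid c\in F\ra$. For a family $i$, let $V_i$ be generated by the $S^\alpha$ whose colors occur in the family, together with $a$ in case \eqref{f4}.

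\begin{lem}\label{V}
The group $V$ is the free product of $G'$ and the free group on
\[
\TT=\{y_c\mid c\in F\}\cup\{x_c\mid c\notin N\}\cup\{z_c\mid c\notin N\cup F_0\}\cup\{h^a_c\mid c\notin F_0\}.
\]
Each $S^\alpha$ is free on the $\alpha_c$. Each $V_i$ is a free group, it is presented on its generators by family $i$, and $G*V_i$ is a free factor of $V$.
\end{lem}

\begin{proof}
Use \eqref{f3} to eliminate $h^a_c$ for $c\in F_0$. Then \eqref{f4} reads $y_{ca}^{-1}z_{ca}=y_c^{-1}z_ca$. Given $y_1=z_1$, these relations say that $z_c=y_cc$ for $c\in F_0$. After eliminating $x_c$ for $c\in N$ and $z_c$ for $c\in N\cup F_0$, we are left with the relations $c=1$ for $c\in N\cap F_0$, which present $G'$.

We may also exchange the roles of $y$ and $z$ in $\TT$. The group presented by family $i$ is visibly free on a subset of one of these two bases, together with $a$ in case \eqref{f4}. This gives the claims about $V_i,S^x,S^y,S^z$. For fixed $a$, the elements $h^a_c=y_{ca}y_c^{-1}$, $c\in F_0$, are independent because the pairs $\{c,ca\}$ form a forest. The other $h^a_c$ are separate letters of $\TT$.
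\end{proof}

Fix $M\ge7$. Consider a cycle with vertices $0,1,\dots,M$ and edges $k_j$ from $j$ to $j+1$ modulo $M+1$. Put a copy of $F$ at each vertex other than 0, and trivial groups at 0 and on the edges. The fundamental group $Q$ at 0 is free of finite rank. For $c\in F$, put
\[
u_c=k_0\,c\,k_1\,c\cdots k_{M-1}\,c\,k_M,\qquad S=\la u_c\mid c\in F\ra\le Q .
\]
Let $\wht S$ be free on new letters $\hat u_c$. For $2\le j\le M-1$, define a map $\rho_j:Q\to Q*\wht S$ as follows. Write $u_c=p_c\,(k_{j-1}ck_j)\,p'_c$. In the reduced form of $q\in Q$, replace each subword $(k_{j-1}ck_j)^{\pm1}$, including those with $c=1$, by $(p_c^{-1}\hat u_c(p'_c)^{-1})^{\pm1}$. Then $\rho_j(q^{-1})=\rho_j(q)^{-1}$, and substituting $u_c$ for $\hat u_c$ in $\rho_j(q)$ gives back $q$.

\begin{lem}\label{Q}
{\rm (a)} If $q_1\cdots q_l=1$ in $Q$, $l\ge2$, then $\rho_j(q_1)\cdots\rho_j(q_l)=1$ for all but at most $l-2$ values of $j$.

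{\rm (b)} The $u_c$ freely generate $S$, and each $\rho_j$ restricts to the isomorphism $S\to\wht S$, $u_c\mapsto\hat u_c$.

{\rm (c)} The subgroup $S$ is malnormal in $Q$, and the relation $q'\in SqS$ is decidable.
\end{lem}

\begin{proof}
(a) The reduced forms of the $q_i$ trace a closed polygon in the Bass--Serre tree of $Q$, with corners of type 0. It spans a subtree with at most $l-2$ branch vertices. If none of these has type $j$, then the two edges at each vertex of type $j$ can be treated as a single edge. The subwords being replaced therefore cancel only as wholes against their inverses, and the cancellation remains valid after the replacement.

(b) In a reduced product of the $u_c^{\pm1}$, only edges $k_0,k_M$ cancel. So all subwords $(k_{j-1}ck_j)^{\pm1}$ survive, and $\rho_j$ gives the same product of the $\hat u_c^{\pm1}$.

(c) If $qsq^{-1}=s'\ne1$ with $s,s'\in S$, then by (a) and (b) some $\rho_j(q)$ conjugates a nontrivial element of the free factor $\wht S$ into $\wht S$. So $\rho_j(q)\in\wht S$ and $q\in S$.

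Given $q,q'$, let $S_0$ be generated by the finitely many $u_c$ such that $\hat u_c$ occurs in some $\rho_j(q)$ or $\rho_j(q')$. If $q'\in SqS$, then $\rho_j(q')\in\wht S\rho_j(q)\wht S$ for some $j$. Sending these $\hat u_c$ to $u_c$ and the others to 1 gives $q'\in S_0qS_0$. Membership in this rational subset of $Q$ is decidable.
\end{proof}

For each color $\alpha$, amalgamate a copy $Q^\alpha$ of $Q$ with $V$ by setting $u_c=\alpha_c$ for all $c\in F$. Let $B$ be the resulting group. It is the quotient of the finitely generated free group $F_0*(*_\alpha Q^\alpha)$ by the relations \eqref{f1}--\eqref{f4}.

For a family $i$, let $Q_i$ be the free product of the $Q^\alpha$ whose colors occur in it, and of $\la a\ra$ in case \eqref{f4}. Let $A_i$ be the image of $Q_i$ in $B$. By the normal form theorem, $A_i$ is the amalgam of $V_i$ with these $Q^\alpha$. By Lemma~\ref{V}, $A_i$ is thus the quotient of $Q_i$ by family $i$.

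\begin{lem}\label{B}
{\rm (a)} There is a finite set $\Phi_i=\Phi_i^{-1}$ of automorphisms of $Q_i$ generating a group that permutes the relators of family $i$ transitively. In particular, they induce automorphisms of $A_i$.

{\rm (b)} Each $A_i$ is admissible in $B$. The subgroup $G$ is malnormal in $B$ and meets every conjugate of $A_i$ trivially.
\end{lem}

\begin{proof}
(a) For $p,q\in F$, the substitution
\[
k_0\mapsto k_0p,\qquad k_j\mapsto q^{-1}k_jp\quad(0<j<M),\qquad k_M\mapsto q^{-1}k_M
\]
defines an automorphism of $Q$ that sends $u_c$ to $u_{pcq^{-1}}$. Apply it to all factors $Q^\alpha$ of $Q_i$, and fix $a$. For \eqref{f1} and \eqref{f2}, use the pairs $(p,q)=(b,b)$ with $b\in Y^{\pm1}$ and the pairs $(r^{\pm1},1)$ with $r$ a defining relator of $K$. The orbit of $c=1$ is then $N$. For \eqref{f3} and \eqref{f4}, use the pairs $(b,1)$ with $b\in X^{\pm1}$.

(b) The Bass--Serre tree $T$ of $B$ has $V$-vertices and $Q$-vertices. By malnormality of $S$, an element $g\ne1$ fixes at most one edge at any $Q$-vertex. So an elliptic $g\ne1$ either fixes exactly one $V$-vertex or fixes only a single $Q$-vertex. Call this vertex $v(g)$. In particular $V$ is malnormal in $B$, and hence so is its free factor $G$.

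The tree $T_i\subseteq T$ of $A_i$ contains all edges of $T$ at its $Q$-vertices. It follows that $v(g)\in T_i$ for elliptic $g\in A_i\setminus\{1\}$. If such a $g$ were conjugate into $G$, we would get a nontrivial element of $V_i$ conjugate in $V$ into $G$, contrary to Lemma~\ref{V}.

Let $1\ne g\in A_i\cap bA_ib^{-1}$. Then $T_i\cap bT_i$ contains $v(g)$ or the axis of $g$. If it contains a $Q$-vertex, then $b\in A_i$, since the $Q$-vertices of $T_i$ of a given color form one $A_i$-orbit and their stabilizers lie in $A_i$. Otherwise $v(g)$ is a $V$-vertex. After multiplying $b$ on both sides by elements of $A_i$, we then have $b\in V$ and $V_i\cap bV_ib^{-1}\ne1$, so $b\in V_i$. Thus $A_i$ is malnormal.

The group $A_i$ is torsion-free. If $g\in A_i$ is hyperbolic, the stabilizer $Z$ of its axis in $A_i$ acts faithfully on the axis, so it is infinite cyclic and malnormal. If $g\ne1$ is elliptic, let $Z$ be the maximal cyclic subgroup containing $g$ in the free group $\mathrm{Stab}_{A_i}(v(g))$. Then $v(g')=v(g)$ for all $g'\in Z\setminus\{1\}$; at a $Q$-vertex this holds because $S$ is closed under taking roots. So $Z$ is again malnormal in $A_i$.
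\end{proof}

Let $\mathcal B$ be the structure consisting of the group $B$ and its subgroups $G$ and $A_i$.

\begin{lem}\label{lift}
If $M>4m+2$, then $\E_m(\mathcal B)$ is decidable with oracles for the word problem of $K$ and for $\E_{m'}(G)$, where $m'$ depends only on $m$.
\end{lem}

\begin{proof}
Let $\wtl B=V*(*_\alpha Q^\alpha)$, and let $\wtl A_i\le\wtl B$ be generated by $V_i$ and the $Q^\alpha$ whose colors occur in family $i$. We first treat the structure $\wtl{\mathcal B}=(\wtl B,G,(\wtl A_i))$.

Define a groupoid $\Pi$ as follows. Its {\em main} component has object set $F_0\sqcup\{o\}$ and arrows $(c,g,c')$, $g\in G'$, with product $(c,g,c')(c',g',c'')=(c,gg',c'')$. The other components are the groups $Q^\alpha$ and the cyclic groups generated by the elements of $\TT\setminus\{y_c\mid c\in F_0\}$. Put $y_o=1$ and $\bar o=1$. By Lemma~\ref{V}, the map $(c,g,c')\mapsto y_cgy_{c'}^{-1}$ identifies $U(\Pi)$ with $\wtl B$.

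The subgroup $G$ consists of the arrows $(o,g,o)$ with $g\in G$. Each $\wtl A_i$ is generated by a subgroupoid, made up of some of the other components and of the arrows $(c,g,c')$ satisfying
\begin{equation}\label{arrows}
g=1\ \text{ for \eqref{f1}, \eqref{f3}};\qquad
\bar c^{-1}g\bar c'=1\ \text{ for \eqref{f2}};\qquad
[\bar c^{-1}g\bar c',a]=1\ \text{ for \eqref{f4}}.
\end{equation}
Here we use that $\la a\ra$ is the centralizer of $a$ in $G'$. The subgroups $S^\alpha\le V$ are also generated by subgroupoids. For $S^y,S^z$ use the first two conditions of \eqref{arrows}. For $S^x$ use the arrows $(c,1,c')$ with $c,c'\in (N\cap F_0)\cup\{o\}$, and for $S^{h^a}$ those with $c\in F_0$, $c'\in c\la a\ra$. So normal forms decide membership in $S^\alpha$, given the word problem of $K$.

Consider a system over $\Pi$ with the subgroupoids for $G$ and the $\wtl A_i$. We may assume that it does not split into subsystems without common variables. If it has no constants, it is satisfied by the identity arrow at $o$. Otherwise all variables must lie in the component of its constants. If this is not the main component, we have a system over a free group, which is decidable. In the main component, the conditions impose equalities on the endpoints of the arrows, and we check that these are consistent. An endpoint $c$ not forced to be a constant then matters only through $\bar c$, which can be any element of $G'$. By \eqref{arrows}, we obtain a system of bounded size over $G'$ with its subgroup $G$. Applying Lemma~\ref{gpd} to $\Pi$ and to $G'=G*\ZZ$ proves the assertion for $\wtl{\mathcal B}$.

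We now lift systems from $\mathcal B$ to $\wtl{\mathcal B}$. No double coset $SqS\ne S$ is its own inverse, since it would then contain an element whose square lies in $S$. By Lemma~\ref{Q}(c), there is a computable set of representatives of these double cosets that is closed under inversion. Every $g\in B$ has a computable reduced form
\[
g=v_0q_1v_1\cdots q_rv_r
\]
with $v_l\in V$ and each $q_l$ a representative in some $Q^\alpha$. This form is unique. Indeed, by malnormality, a pair of distinct edges at a $Q$-vertex of $T$ can be written in only one way as $(bS^\alpha,bqS^\alpha)$ with $b\in B$ and $q$ a representative. Put
\[
\sigma_j(g)=v_0\rho_j(q_1)v_1\cdots\rho_j(q_r)v_r\in\wtl B,
\]
where $\wht S$ is identified with $S^\alpha\le V$ when $q_l\in Q^\alpha$. Then $\sigma_j$ is a section of the natural map $\wtl B\to B$. It commutes with inversion, fixes $G$, and maps $A_i$ into $\wtl A_i$.

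Let $g_1g_2g_3=1$, and consider the corresponding tripod in $T$. By the uniqueness just noted, the reduced forms match along its legs. If its center is a $V$-vertex, then $\sigma_j(g_1)\sigma_j(g_2)\sigma_j(g_3)=1$ for all $j$. If the center is a $Q$-vertex, the uncancelled parts give a relation $q_1's_1q_2's_2q_3's_3=1$ in some $Q^\alpha$, with representatives $q'_l$ and $s_l\in S^\alpha$. By Lemma~\ref{Q}(a),(b), the same conclusion then holds for all but at most four $j$.

There are $M-2>4m$ values of $j$. Hence a system of size $m$ is solvable in $\mathcal B$ if and only if, for some $j$, the system obtained by applying $\sigma_j$ to its constants is solvable in $\wtl{\mathcal B}$.
\end{proof}

\section{Chains of Direct Products}

Fix $R\ge3$. Form a directed graph with a base node $v_0$ and, for each family $i$ and each $\varphi\in\Phi_i$, a directed cycle of length $R$ through $v_0$. These cycles are otherwise disjoint. We call them {\em chains} and their edges {\em links}. Put $U_{v_0}=B$, and let $U_v$ be a copy of $A_i$ at every other node of the chain of $(i,\varphi)$. For a link $e$ from $v$ to $w$ in this chain, let $A_e$ be the copy of $A_i$ in $U_v$. Let $\psi_e:A_e\to U_w$ be the identification of the two copies of $A_i$, followed by $\varphi$ if $e$ is the last link of the chain. Both $A_e\le U_v$ and $\psi_e(A_e)\le U_w$ are admissible.

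For a node $v$ and a link $e$ incident with it, let $C_{v,e}$ be a copy of the group at the other end of $e$. Put
\[
C_v=*_e\,C_{v,e},\qquad W_v=W\big(U_v,(A_e)_{e\text{ starts at }v},C_v\big).
\]
We define a graph of groups with vertex groups $W_v$ and $P_e=U_v\times U_w$, the latter for each link $e$ from $v$ to $w$. There are three edges at $P_e$, given by the identifications
\begin{enumerate}
\item[(E1)] of $P_e$ with $U_v\times C_{v,e}\le W_v$;
\item[(E2)] of $P_e$ with $C_{w,e}\times U_w\le W_w$;
\item[(E3)] of $A_e\times\psi_e(A_e)\le P_e$ with $\wht A_e\rtimes A_e\le W_v$, where $(a,1)\mapsto(e,a)$ and $(a,\psi_e(a))\mapsto a$.
\end{enumerate}
Let $H_0$ be the fundamental group. It contains $W_{v_0}$, and hence $B$ and $G$.

\begin{lem}\label{fp}
The group $H_0$ is finitely presented.
\end{lem}

\begin{proof}
The vertex groups are generated by finitely many copies of $B$ and of the $A_i$. Apart from the relators of these copies, a presentation of $H_0$ needs only finitely many relations. They express the commutation of generators in $U_v\times C_v$ and in $P_e$, the action of generators of $A_e$ on generators of $\wht A_e$, and (E1)--(E3) on generators. In (E3) we write $\varphi$ as an automorphism of the free group $Q_i$.

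Let $H^*$ be defined by these relations and one relator from each family of $B\le W_{v_0}$. In $H^*$ the generating tuple of each copy is conjugate to the corresponding tuple in some $U_v\le W_v$. So it suffices to deduce the relators of the groups $U_v$.

Suppose that a word $r$ in the generators of $A_e\le U_v$ is trivial in $H^*$. By (E1) and (E3), so are the words obtained from $r$ by the substitutions $a\mapsto(a,1)$ and $a\mapsto(a,\psi_e(a))$. The two sets of generators of $P_e$ commute, so the word $(1,\psi_e(r))$ is trivial. By (E2), so is the word $\psi_e(r)$ in the generators of $U_w$. Going around the chain of $(i,\varphi)$, we see that $r=1$ implies $\varphi(r)=1$. By Lemma~\ref{B}(a), all relators of $B$ hold in $H^*$, and they pass along the chains to every $U_v$. Thus $H^*=H_0$.
\end{proof}

Put $C=C_{v_0}$, and let $T_0$ be the Bass--Serre tree of $H_0$.

\begin{lem}\label{vert}
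No nontrivial element fixes a path of length $5$ in $T_0$. If $h\in H_0$ and $G\cap hGh^{-1}\ne1$, then $h\in G\times C$.
\end{lem}

\begin{proof}
Call $g$ {\em vertical} at a vertex $hW_v$ if $h^{-1}gh$ is conjugate in $W_v$ into $U_v$. The group $W_v=J\rtimes U_v$ acts on the tree of the free product $J$, with factors $C_{v,e}$ and $\{e\}\times A$. The vertices of this tree are the elements of $J$ and the cosets of the factors. The stabilizers of the former are the conjugates of $U_v$. The latter correspond equivariantly to the edges of $T_0$ at $W_v$. This has two consequences. An element fixing two edges at a $W$-vertex is vertical there. And if a vertical element fixes an edge there, it is conjugate within the edge group into $U_v$, or into $A_e$ in case (E3).

We claim that $g\ne1$ is vertical at no more than one vertex. Otherwise $g$ is vertical at every $W$-vertex of a path joining two such vertices, and so at two neighbors of some $P$-vertex. After conjugation, $g=(g_1,g_2)\in P_e$. An edge to such a neighbor forces $g_2=1$ in case (E1), $g_1=1$ in case (E2), and $g_1,g_2\ne1$ in case (E3). So the two edges are of the same kind. But there is only one edge of each of the first two kinds at $P_e$. By malnormality of $A_e$ and $\psi_e(A_e)$, an element with $g_1,g_2\ne1$ fixes at most one edge of the third kind. This proves the claim. The first assertion follows, since a path of length 5 has two interior $W$-vertices.

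If $1\ne g\in G\cap hGh^{-1}$, the claim gives $h\in W_{v_0}$. Write $h=jb$ with $j\in J$, $b\in B$. Projecting to $B$ and using the malnormality of $G$, we find that $b\in G$ and that $g$ commutes with $j$. By Lemma~\ref{B}(b), $g$ fixes no nontrivial syllable $(e,a)$. Hence $j\in C$.
\end{proof}

Fix $L\ge2$, and let $P=G_1\times\dots\times G_L$ be a direct power of $G$. Let $H$ be obtained by amalgamating $P$ with copies $H_1,\dots,H_L$ of $H_0$, where $G_l$ is identified with $G\le H_l$. Thus $H$ is the quotient of $H_1*\dots*H_L$ by the relations $[G_l,G_{l'}]=1$, $l\ne l'$, so it is finitely presented. We embed $G$ in $H$ as the {\em diagonal} $\Delta$ of $P$.

Let $P^{(l)}$ be the product of the $G_{l'}$ with $l'\ne l$, let $C^{(l)}$ be the copy of $C$ in $H_l$, and put
\[
\Omega_l=(G_l\times C^{(l)})*_{G_l}P=G_l\times(C^{(l)}*P^{(l)}).
\]
Then $H$ is the fundamental group of the following graph of groups. Take the $L$ graphs of groups of the $H_l$, and new vertices $P,\Omega_1,\dots,\Omega_L$. Join $\Omega_l$ to $P$ by an edge with group $P$, and to the $l$th copy of $W_{v_0}$ by an edge with group $G_l\times C^{(l)}$.

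\begin{lem}\label{H}
No nontrivial element of $H$ fixes a path of length $13$ in the Bass--Serre tree of this graph of groups.
\end{lem}

\begin{proof}
An element fixing two edges at $\Omega_l$ lies in $G_l$. Suppose that a path fixed by $g\ne1$ has two interior $\Omega$-vertices, and take two consecutive ones. If they are joined through a $P$-vertex, then up to conjugation $g\in G_l\cap G_{l'}$ with $l\ne l'$, which is impossible. Otherwise they are attached to one copy of $T_0$ by distinct edges. Then up to conjugation $g\in G\cap hGh^{-1}$ with $h\in H_0\setminus(G\times C)$, contrary to Lemma~\ref{vert}. So the path has at most one interior $\Omega$-vertex. By Lemma~\ref{vert}, a fixed path with no interior $\Omega$-vertex has length at most $1+4+1$. The total length is therefore at most 12.
\end{proof}

\section{Proofs of Theorems}

{\em Proof of Theorem~\ref{t1}.}
We may replace $G$ by $G\times\ZZ^2$. Indeed, $G$ is a retract of this group, and systems over it split into systems over $G$ and over $\ZZ^2$. So we assume that $G$ is noncyclic and freely indecomposable, with $d$ generators. By \cite{Cl,Va}, the group $G'$ embeds in a finitely presented group $K$ whose word problem is Turing reducible to that of $G'$, and hence to that of $G$. Construct $H$ as above with $L=10(d+n)$. The integers $R$ and $M$ will be chosen in the proof of (b).

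(a) We use Weidmann's theorem \cite{We}: if a noncyclic freely indecomposable group of rank $r$ acts minimally on a tree, and no nontrivial element fixes a path longer than $k$, then there are at most $1+2k(r-1)$ orbits of vertices.

Regard $H$ as a star of groups with center $P$, leaves $\bar H_l=P*_{G_l}H_l$, and all edge groups equal to $P$. Let $T$ be its Bass--Serre tree, and let $o$ be the vertex $P$. There is exactly one edge of each type $l$ at $o$. Since $G_l$ is normal in $P$, an element fixing this edge and another edge at $\bar H_l$ lies in $G_l$. As $G_l\cap G_{l'}=1$ for $l\ne l'$, no nontrivial element fixes a path longer than 4. Moreover, $\Delta$ fixes only $o$ and its neighbors.

Let $\Gamma\le H$ be generated by $\Delta$ and $n$ further elements. By the theorems of Grushko and Kurosh, $\Delta$ lies in a freely indecomposable free factor $\Gamma_0$ of $\Gamma$, of rank at most $d+n$. Let $T'$ be a minimal $\Gamma_0$-invariant subtree, possibly a point. It has at most $1+8(d+n-1)<L$ orbits of vertices. So for some $l$ it has no vertex of type $\bar H_l$.

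The group $\Delta$ fixes the vertex of $T'$ nearest to $o$, so this vertex is $o$ or a neighbor of $o$. Hence for $\gamma\in\Gamma_0$ the path from $o$ to $\gamma o$ has no vertex of type $\bar H_l$. Therefore $\Gamma_0$ lies in the amalgam of $P$ with the groups $H_{l'}$, $l'\ne l$. Killing these groups maps the amalgam onto $G_l$, and maps $\Delta$ isomorphically. Thus $\Delta$ is a retract of $\Gamma_0$, which is a retract of $\Gamma$. Applying the retraction to a solution of a system in $n$ variables gives a solution in $\Delta$.

(b) Let $\mathcal U$ be the following structure. It has the sorts $U_v$ and the maps $\psi_e$ of each of $H_1,\dots,H_L$. It also has the sort $P$, with its subgroups $G_l,P^{(l)}$ and its coordinate projections into the $L$ copies of $B$.

By Lemma~\ref{gpd}, we can adjoin to $\mathcal U$ all groups $C_v$, and then all $C^{(l)}*P^{(l)}$. Next we adjoin the direct products $P_e$ and $\Omega_l$ and, by Lemma~\ref{W}, all groups $W_v$. The edge isomorphisms of the graph of groups in Lemma~\ref{H} are now definable, so Lemma~\ref{acyl} lets us adjoin $H$. Therefore $\D_n(H)$ is Turing reducible to $\E_{m_1}(\mathcal U)$, where $m_1$ depends only on $n$. In particular, $m_1$ does not depend on $L$, $R$ or $M$, and we may set
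\[
R=m_1+3,\qquad M=20m_1+7 .
\]

A system of size at most $m_1$ over $\mathcal U$ splits into $L$ independent systems of size at most $m_1$. The $l$th involves the sorts belonging to $H_l$ and the $l$th coordinates of the terms of sort $P$. Consider one of these systems. Since $R>m_1$, every chain has a link $e$ such that $\psi_e$ does not occur in it. In the chain of $(i,\varphi)$, identify each copy of $A_i$ before this link with $A_i\le B$ in the given way. Identify each copy after this link with $A_i\le B$ by the given identification followed by $\varphi$.

Each condition $\psi_{e'}(x)=y$ of the system now becomes $x=y$, $x\in A_i$. Each variable now ranges over $B$, $G$ or some $A_i$. We have obtained an equivalent system over $\mathcal B$ of size at most $5m_1$. By Lemma~\ref{lift}, its solvability is decidable with oracles for the word problem of $K$ and for $\E_{m'}(G)$, where $m'$ depends only on $n$. Both reduce to $\D_m(G)$ for some $m$ depending only on $n$. \qed

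\medskip
{\em Proof of Theorem~\ref{t2}.}
(a) If all $\D_n(G)$ are decidable, then $G$ has decidable word problem, so it is recursively presented and Theorem~\ref{t1} applies. Conversely, an embedding as in the statement reduces $\D_n(G)$ to $\D_n(H)$.

(b) Carry out the construction with $G=\ZZ^2$ and with $K*G'$ in place of $K$. Systems over $G$ are decidable, so the proof of Theorem~\ref{t1}(b) reduces $\D_n(H)$ to the word problem of $K$. By Lemma~\ref{V}, a word $c$ in the generators of $K$ is trivial in $K$ if and only if $x_c=y_c$ in $V\le H_1$. The word $x_cy_c^{-1}$ is written in the generators of $Q^x$ and $Q^y$ in time linear in the length of $c$. \qed

\begin{thebibliography}{99}
\bibitem{Cl} C. R. J. Clapham, {\em An embedding theorem for finitely generated groups}, Proc. London Math. Soc. (3) {\bf 17} (1967), 419--430.
\bibitem{CFH} R. Coulon, F. Fournier-Facio and M.-C. Ho, {\em First-order theory of torsion-free Tarski monsters}, arXiv:2508.21244.
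\bibitem{CI} D. F. Cummins and S. V. Ivanov, {\em Embedding of groups and quadratic equations over groups}, arXiv:1607.06784.
\bibitem{DG} F. Dahmani and V. Guirardel, {\em Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}, J. Topol. {\bf 3} (2010), 343--404.
\bibitem{DL} V. Diekert and M. Lohrey, {\em Word equations over graph products}, Internat. J. Algebra Comput. {\bf 18} (2008), 493--533.
\bibitem{Hg} P. J. Higgins, {\em Notes on categories and groupoids}, Van Nostrand Reinhold, 1971.
\bibitem{Hi} G. Higman, {\em Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A {\bf 262} (1961), 455--475.
\bibitem{Mi} C. F. Miller III, {\em On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton Univ. Press, 1971.
\bibitem{OS} A. Yu. Ol'shanskii and M. V. Sapir, {\em The conjugacy problem and Higman embeddings}, Mem. Amer. Math. Soc. {\bf 170} (2004), no. 804.
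\bibitem{PR} W. Plandowski and W. Rytter, {\em Application of Lempel--Ziv encodings to the solution of word equations}, Lecture Notes in Comput. Sci. {\bf 1443} (1998), 731--742.
\bibitem{RS} E. Rips and Z. Sela, {\em Canonical representatives and equations in hyperbolic groups}, Invent. Math. {\bf 120} (1995), 489--512.
\bibitem{To} N. W. M. Touikan, {\em Bulitko's Lemma for acylindrical splittings}, arXiv:0912.0924.
\bibitem{Va} M. K. Valiev, {\em On polynomial reducibility of word problem under embedding of recursively presented groups in finitely presented groups}, Lecture Notes in Comput. Sci. {\bf 32} (1975), 432--438.
\bibitem{Wa} F. Wagner, {\em Malnormal subgroups of finitely presented groups}, arXiv:2404.00841.
\bibitem{We} R. Weidmann, {\em The Nielsen method for groups acting on trees}, Proc. London Math. Soc. (3) {\bf 85} (2002), 93--118.
\end{thebibliography}
\end{document}
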